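# Polygon Mutations and Pencils of Dimer Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mutation of a lattice polygon determines a flat family over $\mathbb P^1$ joining two three-dimensional Gorenstein toric singularities. We lift every such family to a flat family of non-commutative algebras. Its two special fibres are obtained from dimer algebras by deleting strips of hexagons between parallel zigzag paths. If one of the two heights $k,h$ of the mutation is one, the general fibre is the Jacobian algebra of an explicit deformed potential. This proves the strip conjecture of Franco and Rodríguez-Gómez for a mutation of a toric diagram, and extends the zig-zag deformations of Cremonesi and Sá beyond reflexive polygons. If both heights exceed one, deleting the strips removes too many vertices. We then construct a non-commutative crepant resolution of the general fibre from a cluster-tilting object for the Grassmannian $\mathrm{Gr}(k,k+h)$.

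## 1 Introduction

### 1.1 Mutations of polygons and flat families

A lattice polygon $\Delta$ defines a Gorenstein toric ring $R_\Delta$. It is spanned by the monomials $X^{m_1}Y^{m_2}t^{m_3}$ with $m_1x+m_2y+m_3\ge0$ on $\Delta$. The Jacobian algebra of a consistent dimer model with polygon $\Delta$ is a *non-commutative crepant resolution* (NCCR) of $R_\Delta$ [Bro, IU]. That is, it is the endomorphism ring of a reflexive module, it is maximal Cohen–Macaulay (MCM), and it has finite global dimension [VdB].

Fix integers $k,h\ge1$ and put $n=k+h$. Suppose that $\Delta$ extends from height $-k$ to height $h$, and has a bottom side of lattice length at least $k$. Then $\Delta$ and its *mutation* $\Delta'$ [ACGK] have the form

$$\Delta=\{-k\le y\le h,\ \ell(y)\le x\le r(y)\},\qquad \Delta'=\{-k\le y\le h,\ \ell(y)\le x\le r(y)+y\}. \tag{1.1}$$

Their normalized areas satisfy $|\Delta|-k^2=|\Delta'|-h^2$.

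Ilten [Ilt] showed that a mutation gives a flat family over $\mathbb P^1$ with two toric fibres; see also [Alt]. We use the following affine version. For $s=[\lambda:\mu]\in\mathbb P^1$, let

$$R_s=\operatorname{span}\bigl\{X^{m_1}Y^{m_2}t^{m_3}(\lambda+\mu Y)^{\max(0,-m_1)}\ \big|\ X^{m_1}Y^{m_2}t^{m_3}\in R_\Delta\bigr\}. \tag{1.2}$$

It follows from (1.1) that $R_{[1:0]}=R_\Delta$ and $R_{[0:1]}=R_{\Delta'}$.

### 1.2 Mutations and dimer models

We ask whether this family lifts to the NCCRs. The two dimer quivers have $|\Delta|$ and $|\Delta'|$ vertices, so in general some vertices must disappear.

Higashitani and Nakajima [HN] realized mutations by combinatorial operations on dimer models. On the algebraic side, Cremonesi and Sá [CS] generalized the mass deformations of [BCH] by adding to the potential the difference of the two cycles running beside a zigzag path. For reflexive polygons, they related the limit at infinity to the mutated polygon. These deformations were matched with Ilten's family in examples in [AFR].

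Franco and Rodríguez-Gómez [FR] proposed a general picture. For $k=1$, they regard $\Delta'$ as a generalized toric polygon containing a $T_h$-cone, and predict the following.

- **(A)** Among the strips between the parallel zigzag paths of the new side, $h-1$ contain exactly $h+1$ faces each [FR, Section 4.1]. They also ask whether these faces are always hexagons.
- **(B)** "Condensing" these strips removes $h^2-1$ vertices, and the result is related to the dimer model of $\Delta$ by a deformation of the potential [FR, Section 3].

They test these predictions on examples, including an infinite family. We interpret condensation as passage to the idempotent subalgebra on the remaining vertices.

### 1.3 Summary of results

We prove (A) for a suitable dimer model, prove (B) in the above algebraic sense, and determine what replaces both statements for arbitrary $k$ and $h$. A zigzag path belonging to the bottom side of $\Delta$ will be called a *bottom zigzag path*.

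**Theorem 1.1** (see Lemma 3.2 and Propositions 3.4 and 3.5).

1. *In any consistent dimer model for $\Delta$, each strip between consecutive bottom zigzag paths has at least $k+h$ faces.*
2. *There are consistent dimer models $\Gamma$ for $\Delta$ and $\Gamma'$ for $\Delta'$ which agree outside a band of parallel zigzag paths. The band has $k-1$ strips in $\Gamma$ and $h-1$ strips in $\Gamma'$, and each strip consists of $k+h$ hexagons.*

Let $\Lambda,\Lambda'$ be their Jacobian algebras, and let $e,e'$ be the idempotents given by the vertices outside these strips.

**Theorem 1.2** (see Theorem 4.5). *There is a flat family of algebras $\mathcal A_s$, $s\in\mathbb P^1$, with centres $R_s$, such that*
$$\mathcal A_{[1:0]}=e\Lambda e,\qquad \mathcal A_{[0:1]}\cong e'\Lambda'e'.$$
*Each $\mathcal A_s$ is MCM and is the endomorphism ring of a sum of reflexive $R_s$-modules of rank one.*

**Theorem 1.3** (see Theorem 4.6). *Let $k=1$. Take any consistent dimer model for $\Delta$, with potential $W$, and any bottom zigzag path, with adjacent cycles $u_\circ,u_\bullet$. Then the Jacobian algebra of $W-\mu(u_\circ-u_\bullet)$ is an NCCR of $R_{[1:\mu]}$. If the zigzag path has length $2n$, this algebra is $\mathcal A_{[1:\mu]}$.*

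For $k=1$, these theorems give (A), with hexagons, and (B). For $k,h\ge2$, Theorem 1.1(1) shows that $k-1$ strips always contain more than $k^2-1$ faces. The predicted number of vertices is nevertheless correct, because of modules of higher rank.

**Theorem 1.4** (see Theorem 5.3). *Let $\lambda\mu\ne0$. Then $\mathcal A_s$ is an NCCR if and only if $\min(k,h)=1$. In general, adding $(k-1)(h-1)$ explicit summands of rank two gives an NCCR of $R_s$ with*
$$|\Delta|-(k^2-1)=|\Delta'|-(h^2-1)$$
*indecomposable summands.*

We treat one mutation at a time. We do not consider simultaneous condensation along non-parallel sides.

### 1.4 The structure of the paper

Section 2 collects known facts on dimer algebras. In Section 3 we construct bands and mutate them. Section 4 builds the family $\mathcal A_s$ and computes its potential for $k=1$. In Section 5 we resolve the general fibre by matrix factorizations.

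## 2 Preliminaries on dimer models

We work over $\mathbb C$. Paths are composed from left to right, and modules are right modules.

A *dimer model* $\Gamma$ is a bipartite graph cutting the two-torus into discs. We allow $2$-valent nodes. The vertices of the dual quiver $Q$ are the faces of $\Gamma$. The nodes of $\Gamma$ give *white* and *black cycles* of $Q$, and every arrow lies in one cycle of each colour.

A *zigzag path* is a path of $Q$, infinite in both directions, whose consecutive pairs of arrows lie alternately in white and black cycles. On the torus we regard it as a cycle. The model is *consistent* if, on the universal cover,

- no zigzag path is closed or uses an arrow twice;
- no two zigzag paths pass through two common arrows in the same order.

The homology classes of the zigzag paths are then the primitive side vectors of a lattice polygon $\Delta$.

Let $W$ be the sum of the white cycles minus the sum of the black cycles, and let $\Lambda=\mathbb CQ/(\partial W)$. The white and black cycles at a given vertex all agree in $\Lambda$, and together they define a central element $t$. A *weak path* is a composable product of arrows and their inverses in $\Lambda[t^{-1}]$. A *perfect matching* $\mathsf P$ is a set of arrows containing exactly one arrow of each white or black cycle. Counting these arrows defines $\deg_{\mathsf P}$ on weak paths.

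**Theorem 2.1** ([Boc, Bro, Gul, IU, MR]). *Let $\Gamma$ be consistent, with polygon $\Delta$.*

1. *The algebra $\Lambda$ embeds in $\Lambda[t^{-1}]$, which has the weak paths as a basis. Two weak paths are equal if and only if they are homotopic and have the same degree for one perfect matching. The closed weak paths at a vertex form a lattice $\mathsf M\cong\mathbb Z^3$, and $\Lambda[t^{-1}]$ is a matrix algebra over $\mathbb C[\mathsf M]$.*
2. *There is a basis $X,Y,t$ of $\mathsf M$ such that each vertex $(x,y)$ of $\Delta$ corresponds to a unique perfect matching with $\deg X=x$ and $\deg Y=y$. These are the corner matchings. A weak path is a path if and only if its degree for every corner matching is non-negative.*
3. *Write the zigzag paths belonging to a side of $\Delta$ as $abab\cdots$, with each $ab$ in a white cycle. The corner matchings at the ends of this side agree outside these zigzag paths. One contains all the arrows $a$ and no $b$, and the other contains all the arrows $b$ and no $a$.*
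4. *The quiver has $|\Delta|$ vertices. For each vertex $v$ we have $e_v\Lambda e_v=R_\Delta$, and $\Lambda\cong\operatorname{End}_{R_\Delta}(e_v\Lambda)$ is an NCCR. With $P_v=e_v\Lambda$, the simple module at $v$ has the projective resolution*
$$0\to P_v\to\bigoplus_{\operatorname{hd}(y)=v}P_{\operatorname{tl}(y)}\to\bigoplus_{\operatorname{tl}(x)=v}P_{\operatorname{hd}(x)}\to P_v, \tag{2.1}$$
*whose middle map is given by the relations $\partial_yW$.*

The criterion in (2) combines the reflexivity of $e_v\Lambda e_{v'}$ with the fact that the complement of a corner matching is strongly connected [IU, Proposition 9.2].

By (3), every arrow lies in a corner matching. Thus any combination of all the corner degrees with positive integer coefficients gives every arrow positive degree. We call this a *positive grading*.

## 3 Bands of zigzag paths

### 3.1 Strips between parallel zigzag paths

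**Setting 3.1.** Let $\Gamma$ be consistent, with polygon $\Delta$ as in (1.1). Let $\mathsf P_a,\mathsf P_b$ be the corner matchings of the bottom side containing the arrows $a,b$, respectively. Let $\mathsf P_{\rm top}$ be a corner matching of height $h$.

For a bottom zigzag path $\eta$, let $w_\eta(p)$ be the number of its arrows $a$ in $p$ minus the number of its arrows $b$. This is the change in $\deg_{\mathsf P_b}$ under switching along $\eta$ [Nak, Section 4], so it is well defined on weak paths. On closed paths it is the intersection number with $\eta$.

The sum of the functions $w_\eta$ is $\deg_{\mathsf P_a}-\deg_{\mathsf P_b}$. Reflecting the $x$-axis changes $\Delta'$ only by a unimodular transformation, so we may assume
$$w_\eta(X)=1,\qquad w_\eta(Y)=w_\eta(t)=0.$$

Write the white cycles along $\eta$ as $abc$ and the black ones as $bac$, where each $c$ is a path. The white paths $c$ form a cycle $u_\circ$, and the black ones form a cycle $u_\bullet$.

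**Lemma 3.2.** *Both $u_\circ$ and $u_\bullet$ have class $Yt^k$, have at least $n$ arrows, and repeat no vertex. Each strip between consecutive bottom zigzag paths has at least $n$ faces.*

*Proof.* Let $u$ be either cycle. Every $c$ has degree zero for $\mathsf P_a$ and $\mathsf P_b$, so $u$ is a non-negative power of $Yt^k$. Its homology class $-[\eta]$ is primitive, so $u=Yt^k$. Hence $\deg_{\mathsf P_{\rm top}}u=n$.

A repeated vertex would write $u$ as a product of two positive powers of $Yt^k$, which is impossible. Finally, $u$ uses no arrow of a bottom zigzag path. It therefore stays in the strip adjacent to $\eta$. ∎

**Definition 3.3.** A *band* of width $k$ is a sequence of distinct bottom zigzag paths $\eta_1,\dots,\eta_k$, each of length $2n$, with the following properties for $1\le j<k$:

- the black cycles along $\eta_j$ and the white cycles along $\eta_{j+1}$ are triangles;
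- the cycle $u_\bullet$ of $\eta_j$ is the cycle $u_\circ$ of $\eta_{j+1}$.

A band has *layers* $L_j=\{(i,j)\mid i\in\mathbb Z/n\}$ for $0\le j\le k$, with
$$a\colon(i,j)\to(i,j+1),\qquad b\colon(i,j+1)\to(i-1,j),\qquad c\colon(i,j)\to(i+1,j).$$
The $(k-1)n$ vertices of $L_1,\dots,L_{k-1}$ are hexagons of $\Gamma$. We call them *inner*, and call all other vertices *outer*. The layers $L_0$ and $L_k$ may share vertices.

Let $Q^\circ$ be obtained from $Q$ by deleting the inner vertices and the arrows of the $\eta_j$. We put
$$z=tc^{-1},\qquad A=a^k,\qquad B=b^k.$$
By Theorem 2.1(1), the symbols $a,b,c,z$ commute whenever both orders are defined, and
$$ab=z=ba,\qquad AB=z^k=BA,\qquad Yz^k=c^h. \tag{3.1}$$

**Proposition 3.4.** *There is a consistent dimer model for $\Delta$ containing a band of width $k$.*

*Proof.* We use triple crossing diagrams [Thu, GK], arranged as wiring diagrams as in [FM]. Such a diagram consists of oriented curves meeting only at triple points, around which incoming and outgoing branches alternate. If its regions are discs, it defines a dimer model. The white nodes are the triple points, the black nodes are the counterclockwise regions, and the edges record incidences. The curves become the zigzag paths, and two of them share one edge for each common triple point.

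List the primitive side vectors of $\Delta$ counterclockwise. Let the upward ones have sum $(\alpha,n)$ and the downward ones have sum $(\beta,-n)$.

Draw closed geodesics in general position representing the upward vectors. They meet a horizontal circle in $n$ points, whose lifts we number by $\mathbb Z$ from left to right. Moving the circle once around the torus produces a sequence of exchanges of neighbours. Afterwards the $i$-th position lies over the initial $(i+\alpha)$-th position, since the total horizontal displacement is $\alpha$. The downward vectors similarly give a sequence of exchanges, with shift $-\beta$.

Start with vertical wires at the integer points of $\mathbb R/2n\mathbb Z$, oriented alternately up and down. Stack the following pieces.

1. For each of the above exchanges, let the two wires cross on the oppositely oriented wire between them.
2. For each horizontal side vector, insert a horizontal circle with that direction, on which the wires cross in $n$ neighbouring pairs. The upward wires move one step left if the circle points right, and one step right otherwise.
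3. Slide all the wires by $\alpha-\beta$.

The orientations alternate at every triple point. Since the side vectors sum to zero, the pieces (2) move the upward wires by $\alpha+\beta$ and the downward wires by $-\alpha-\beta$. Together with (3), the shifts are $2\alpha$ and $-2\beta$. We can therefore glue the top to the bottom, and each family of wires reproduces its geodesic arrangement. All regions are discs, because the wires are monotone and there is a horizontal circle.

On the universal cover, no curve is closed or meets itself. Two wires with the same orientation meet at most once, as do a wire and a horizontal line. Oppositely oriented wires pass through their common points in opposite orders. Thus the model is consistent, and its polygon is $\Delta$.

At least $k$ circles point right, and we place $k$ of them consecutively. Each gives a zigzag path of length $2n$, and all regions between them are triangles. They therefore form a band. ∎

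### 3.2 Mutation of a band

Suppose that $\Gamma$ has a band. We modify it by an operation of the kind introduced in [HN].

Attach to $Q^\circ$ vertices $[i,j]$ for $0\le j\le h$, where $[i,0]=(i,0)$ and $[i,h]=(i,k)$, and arrows
$$a'\colon[i,j]\to[i,j+1],\qquad b'\colon[i,j+1]\to[i+1,j],\qquad z\colon[i,j]\to[i-1,j].$$
The triangles $a'b'z$ are black and the triangles $b'a'z$ are white. The cycles $zc$ are white on $L_0$ and black on $L_k$. This defines a dimer model $\Gamma'$.

**Proposition 3.5.** *The model $\Gamma'$ is consistent, and its polygon is $\Delta'$ up to a unimodular transformation. After exchanging the colours, the zigzag paths $a'b'a'b'\cdots$ form a band of width $h$, with the roles of $c$ and $z$ exchanged.*

*Proof.* Since $\Delta$ has height $n$, the sum of $|w_{\eta_j}(\zeta)|$ over all zigzag paths $\zeta$ is $2n$. This is also the length of $\eta_j$, so no cancellation occurs. A zigzag path other than the $\eta_j$ is therefore of one of three types. It is *rising* and crosses the band only by arrows $a$, or it is *falling* and crosses only by arrows $b$, or it stays in $Q^\circ$.

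The universal cover consists of *levels* covering $Q^\circ$, separated by lifts of the band. A rising or falling zigzag path crosses each lift once. It enters after the last arrow of a boundary path $c$ and leaves by the first arrow of another. Following the white and black cycles gives these crossings.

| Type | Entry | Route in $\Gamma$ | Exit | Route in $\Gamma'$ | Exit |
|---|---|---|---|---|---|
| rising | $(i,0)$ | $a(ca)^{k-1}$ | $(i+k-1,k)$ | $z(a'z)^h$ | $(i-h-1,k)$ |
| falling | $(i,k)$ | $b(cb)^{k-1}$ | $(i-1,0)$ | $z(b'z)^h$ | $(i-1,0)$ |

The two rising exits differ by one period $n$. Thus the falling paths have the same pieces in the levels as before. The same holds for the rising paths after the $m$-th level is translated by $-m$ periods. The only other zigzag paths in the new band are the $h$ paths $a'b'a'b'\cdots$. In particular, no zigzag path on the cover is closed or repeats an arrow.

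Two rising paths share no arrow in a new band, so they meet just as a pair of paths in $\Gamma$ does. The same holds for two falling paths. A rising and a falling path visit the levels and layers in opposite orders. They share at most one arrow $z$ in each layer, and within one level they are pieces of zigzag paths of $\Gamma$. This last observation also covers any pair with a member contained in a level. Finally, a new horizontal path meets every other path at most once. Hence $\Gamma'$ is consistent.

A rising class $[\zeta]$ becomes $[\zeta]+w_{\eta_1}(\zeta)[\eta_1]$, and $k$ copies of $[\eta_1]$ are replaced by $h$ copies of $-[\eta_1]$. The other classes are unchanged. Up to a shear, these are the side vectors of $\Delta'$. The last assertion follows from the construction. ∎

**Example 3.6.** Two mutations of the toric diagram of local $\mathbb P^2$ give the triangle with vertices $(0,-1)$, $(-1,2)$, $(4,17)$. Its side of lattice length two spans a $T_2$-cone and has $(k,h)=(2,13)$. By Lemma 3.2, each of the two corresponding strips has at least $15$ faces, rather than $3$. Thus the count in (A) does not extend to iterated mutations.

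## 4 Pencils of dimer algebras

### 4.1 Twisted paths

**Setting 4.1.** We consider two cases.

- **(I)** The model $\Gamma$ has a band of width $k$. We put $w=w_{\eta_1}$, and $e$ is the idempotent of the outer vertices.
- **(II)** We have $k=1$, and $\eta$ is any bottom zigzag path. We put $w=w_\eta$ and $e=1$.

For a weak path $p$ and $s=[\lambda:\mu]$, put
$$w^-(p)=\max(0,-w(p)),\qquad p^s=p\,(\lambda+\mu Y)^{w^-(p)}.$$
These elements are linearly independent. Let $\mathcal A_s$ be the span of the $p^s$ for the paths $p$ in $e\Lambda e$.

For composable $p,q$ and $m=w^-(p)+w^-(q)-w^-(pq)$, we have
$$p^sq^s=\sum_{j=0}^m\binom mj\lambda^{m-j}\mu^j\,(pqY^j)^s. \tag{4.1}$$

In case (I), let $\widehat Q$ be the $\mathbb Z$-cover of $Q$ defined by $w$. It lies on an infinite cylinder. It consists of copies of $Q^\circ$, again called levels, joined by copies of the band.

**Lemma 4.2.** *In case (I), let $p$ be a path of $\widehat Q$ from $L_j$ to $L_{j'}$ in one copy of the band. There are $\alpha,\beta\ge0$ such that $p=z^\alpha c^\beta a^{j'-j}$ if $j'\ge j$, and $p=z^\alpha c^\beta b^{j-j'}$ otherwise.*

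*Proof.* The cycle $c^n$ generates the fundamental group of the cylinder, and $t=zc$. By Theorem 2.1(1), such an expression exists with $\alpha,\beta\in\mathbb Z$. Taking the degree for $\mathsf P_b$ in the first case and for $\mathsf P_a$ in the second gives $\alpha\ge0$.

The $n$ paths $c$ in a layer each have degree at most one for $\mathsf P_{\rm top}$, and their degrees sum to $n$ by Lemma 3.2. Hence each has degree one, and $a,b,z$ have degree zero. Thus $\beta=\deg_{\mathsf P_{\rm top}}p\ge0$. ∎

**Proposition 4.3.** *If $p,q$ are paths in $e\Lambda e$, then every $pqY^j$ in (4.1) is a path. Hence $\mathcal A_s$ is an algebra. In case (I), it is generated by $Q^\circ$, the paths $z$ on $L_0$ and $L_k$, and the elements $A$ and $B^s$. These satisfy*
$$AB^s=\lambda z^k+\mu c^h=B^sA. \tag{4.2}$$

*Proof.* In case (II), the path $pq$ contains at least $m$ arrows $a$ and at least $m$ arrows $b$. So $pqY^j$ has non-negative degree for $\mathsf P_a$ and $\mathsf P_b$. Every other corner matching has $\deg Y\ge0$, and Theorem 2.1(2) applies.

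In case (I), equation (4.2) follows from (3.1). Apply Lemma 4.2 to each passage of a path through the band. This shows that every path in $e\Lambda e$ is a word in the arrows of $Q^\circ$ and $z,A,B$.

Call a word *monotone* if it does not contain both $A$ and $B$. Any other word contains $AqB$ or $BqA$, where $q$ contains neither letter. By Lemma 4.2, $q$ is a monomial in $z,c$. We can therefore remove one $A$ and one $B$ by (3.1). Thus every path is a monotone word.

The same reduction, using (4.2), shows that the algebra generated by the listed elements is spanned by its monotone words. These words are exactly the $p^s$. So this algebra is $\mathcal A_s$. Taking $\lambda\mu\neq0$ in (4.1), linear independence shows that each $pqY^j$ is a path. ∎

**Proposition 4.4.** *Let $\lambda\ne0$. The centre of $\mathcal A_s$ is $R_s$, which is a three-dimensional normal Gorenstein domain. The algebra $\mathcal A_s$ is MCM, and $\mathcal A_s\cong\operatorname{End}_{R_s}(e_v\mathcal A_s)$ for each of its vertices $v$. If $e=1$, it is an NCCR.*

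*Proof.* We have $e_v\mathcal A_se_v=R_s$ for every $v$, and each $e_v\mathcal A_se_{v'}$ is torsion-free of rank one. Hence the centre is $R_s$. For $\mu=0$, the other assertions follow from Theorem 2.1(4).

Now set $\lambda=1$ and regard $\mu$ as a variable. Formula (4.1) defines a free $\mathbb C[\mu]$-algebra $\mathbf A$ with centre $\mathbf R$. Choose a positive grading with $\deg Y<0$, by giving large coefficients to $\mathsf P_a,\mathsf P_b$, and put $\deg\mu=-\deg Y$. Then $\mu$ is a regular central element of positive degree, and
$$\mathbf A/\mu\mathbf A=e\Lambda e,\qquad \mathbf R/\mu\mathbf R=R_\Delta.$$
It follows that $\mathbf R$ is finitely generated, normal and Gorenstein of dimension four, and that $\mathbf A$ is a finite MCM module. If $e=1$, then $\mathbf A$ also has finite global dimension.

The reduction of $\operatorname{End}_{\mathbf R}(e_v\mathbf A)$ modulo $\mu$ embeds in $\operatorname{End}_{R_\Delta}(e_v\Lambda e)=e\Lambda e$. Thus the injection $\mathbf A\to\operatorname{End}_{\mathbf R}(e_v\mathbf A)$ is surjective by the graded Nakayama lemma.

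Finally, choose an additive integer-valued function $\nu$ on weak paths with $\nu(Y)=1$. The rescaling $p\mapsto\mu^{\nu(p)}p$ identifies $\mathcal A_{[1:1]}[\mu^{\pm1}]$ with $\mathbf A[\mu^{-1}]$. All the asserted properties therefore pass to the fibres with $\mu\ne0$. ∎

### 4.2 The fibre at infinity

**Theorem 4.5.** *In case (I), the algebras $\mathcal A_s$ form a flat family over $\mathbb P^1$. Let $\mathcal A'_s$ be the family constructed from the band of $\Gamma'$. Then*
$$\mathcal A_{[\lambda:\mu]}\cong\mathcal A'_{[\mu:\lambda]}.$$
*In particular, $\mathcal A_{[0:1]}\cong e'\Lambda'e'$, and Theorem 1.2 holds.*

*Proof.* By Proposition 4.3, formula (4.1) makes $\bigoplus_p\mathcal O_{\mathbb P^1}(-w^-(p))$ a sheaf of algebras with fibres $\mathcal A_s$.

Consider the groupoid of weak paths between outer vertices. The quiver $Q^\circ$, together with edges $z$ on $L_0,L_k$ and edges $A$, gives a cell decomposition of the torus. Its two-cells are the white and black cycles of $Q^\circ$, the cycles $zc$, and the squares $zA=Az$.

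By Theorem 2.1(1), the groupoid has the following presentation. The generators are these edges and a central element $t$. The relations say that the squares commute and that the boundary of every other two-cell equals $t$. Indeed, these relations identify homotopic words up to a power of $t$, and $t$ has infinite order.

The groupoid of $\Gamma'$ has the same presentation, with $A'=(a')^h$ in place of $A$. Identify the two groupoids. By Proposition 4.3, both algebras in the statement are generated by $Q^\circ$, $z$, $A$ and $A^{-1}(\lambda z^k+\mu c^h)$, so they coincide. The remaining assertions follow from Proposition 4.4, applied to $\Gamma$ and $\Gamma'$. ∎

### 4.3 Zig-zag deformations

**Theorem 4.6.** *In case (II), for every $\mu\in\mathbb C$ we have*
$$\mathcal A_{[1:\mu]}\cong\mathbb CQ/\bigl(\partial(W-\mu(u_\circ-u_\bullet))\bigr),$$
*and this algebra is an NCCR of $R_{[1:\mu]}$. If $\eta$ has length $2n$, the family extends over $\mu=\infty$ with fibre $e'\Lambda'e'$.*

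*Proof.* Define $\varphi\colon\mathbb C[\mu]Q\to\mathbf A$ by sending each arrow $b$ of $\eta$ to $b(1+\mu Y)$ and fixing the other arrows. A white or black cycle along $\eta$ contains exactly one such $b$, so it maps to $t+\mu tY$. Every other white or black cycle maps to $t$.

For an arrow $x$, let $\varepsilon_\circ$ be $1$ if its white cycle lies along $\eta$, and $0$ otherwise. Define $\varepsilon_\bullet$ in the same way. Then
$$\varphi(x\,\partial_xW)=\mu(\varepsilon_\circ-\varepsilon_\bullet)\,tY=\mu\,\varphi\bigl(x\,\partial_x(u_\circ-u_\bullet)\bigr).$$
To check the second equality, suppose first that $x\notin\eta$. Then $x$ occurs $\varepsilon_\circ$ times in $u_\circ$ and $\varepsilon_\bullet$ times in $u_\bullet$, and both cycles have class $tY$ by Lemma 3.2. If $x\in\eta$, both sides vanish.

Cancelling $\varphi(x)$ shows that $\varphi$ factors through the deformed Jacobian algebra. The induced graded map is an isomorphism modulo $\mu$, and its target is free over $\mathbb C[\mu]$. It is therefore an isomorphism by the graded Nakayama lemma.

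The NCCR property follows from Proposition 4.4. A zigzag path of length $2n$ is a band of width one, so Theorem 4.5 gives the last assertion. ∎

**Example 4.7.** Let $\Delta$ be a triangle whose bottom side has length exactly $k$. The bottom zigzag paths of its hexagonal dimer model form a band with $L_k=L_0$, and $\mathcal A_s$ is a skew group algebra
$$\mathbb C[z,c,A,B]/(AB-\lambda z^k-\mu c^h)\rtimes\mathbb Z/n.$$
For local $\mathbb P^2$ we have $(k,h)=(1,2)$. The fibres with $\lambda\ne0$ are the McKay algebra of $\frac13(1,1,1)$. The fibre at infinity retains three of the six vertices of the dimer algebra of local $\mathbb P(1,1,4)$.

## 5 Non-commutative crepant resolutions of the general fibre

We work in case (I) with $\lambda\mu\ne0$. We write $\mathcal A,R,B$ for $\mathcal A_s,R_s,B^s$, and put $F=\lambda z^k+\mu c^h$. We fix a positive grading with $\deg Y=0$, so that $\mathcal A$ is graded. It is also graded by $w$.

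### 5.1 Matrix factorizations on a band

A $w$-graded $\mathcal A$-module $N$ has a component $N(v)$ at each outer vertex $v$ of $\widehat Q$. Let $P_v$ be the projective module at $v$, so that $\operatorname{Hom}(P_v,N)=N(v)$. Here and below, $\operatorname{Hom}$ and $\operatorname{Ext}$ without a subscript are taken in $w$-degree zero.

Fix a copy of the band. By Lemma 4.2, the algebra on either of its boundary layers is $\Pi=\mathbb C[z,c]\rtimes\mathbb Z/n$, which has global dimension two. The algebra $\Omega$ on $L_0\sqcup L_k$ consists of these two copies of $\Pi$ together with $\Pi A$ and $\Pi B$, where $AB=F=BA$.

An $\Omega$-module $T$ is a *lattice* if its components $T_0,T_k$ are finitely generated projective $\Pi$-modules. Thus lattices are $\mathbb Z/n$-equivariant matrix factorizations of $F$. They form a Frobenius category whose projective objects are the projective $\Omega$-modules. After completion, taking the cokernel of $A$ identifies its stable category with that of the MCM modules over $\Pi/(F)$ [Eis]. Up to rescaling $c$, the completion of $\Pi/(F)$ is the algebra attached to $\mathrm{Gr}(k,n)$ by Jensen, King and Su [JKS].

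Fix a vertex $0$ of $\Pi$. For $0<\alpha<k$ and $0<\beta<h$, consider the submodule of $e_0(\Pi/(F))$ generated by $z^\alpha$ and $c^\beta$. Let $T_{\alpha\beta}$ be the corresponding graded $2\times2$ matrix factorization, and put $T=\bigoplus T_{\alpha\beta}$.

**Lemma 5.1.** *The lattices $T_{\alpha\beta}$ are indecomposable, non-projective and pairwise non-isomorphic. We have $\operatorname{Ext}^1_\Omega(T,T)=0$, and the graded simple modules over $\operatorname{End}_\Omega(\Omega\oplus T)$ have finite projective dimension.*

*Proof.* We may complete. The above submodules are the non-projective rank one modules indexed by rectangular Young diagrams. Together with the projectives, they correspond to a maximal non-crossing collection and form a cluster-tilting object [JKS, Section 5]. Hence $\Omega\oplus T$ is cluster-tilting among lattices: a lattice $Z$ lies in $\operatorname{add}(\Omega\oplus T)$ exactly when $\operatorname{Ext}^1_\Omega(T,Z)=0$.

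The last assertion follows by the usual argument [Iya]. A second syzygy over the endomorphism ring has the form $\operatorname{Hom}_\Omega(\Omega\oplus T,Z)$, where $Z$ is the kernel of a map of lattices. This kernel is a lattice because $\Pi$ has global dimension two. The kernel of a right $\operatorname{add}(\Omega\oplus T)$-approximation of $Z$ lies in $\operatorname{add}(\Omega\oplus T)$. So all projective dimensions are at most three. ∎

### 5.2 Induced modules

Let $\Phi$ be induction from $\Omega$-modules to $w$-graded $\mathcal A$-modules. Write $P_{L_j}=\bigoplus_{v\in L_j}P_v$. We say that a module *lies below* the band if it has a presentation by modules $P_v$ with $v$ below the band. We define *lying above* in the same way. The layer $L_0$ counts as below and $L_k$ as above.

**Lemma 5.2.** *Let $Z$ be a graded lattice.*

1. *We have $\Phi Z(v)=Z_k\otimes_\Pi P_{L_k}(v)$ for $v$ above the band, and $\Phi Z(v)=Z_0\otimes_\Pi P_{L_0}(v)$ for $v$ below it.*
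2. *The functor $\Phi$ is exact and fully faithful on lattices, and $\Phi Z$ is MCM over $R$. For every $N$ and $i$, we have $\operatorname{Ext}^i(\Phi Z,N)=\operatorname{Ext}^i_\Omega(Z,N|_\Omega)$.*
3. *If $N$ lies below the band, then $\operatorname{Ext}^{>0}(\Phi Z,N)=0$, and naturally in $N$,*
$$\operatorname{Hom}(\Phi Z,N)\cong\operatorname{Hom}(Z_k\otimes_\Pi P_{L_k},N).$$
*The same holds for $N$ above the band, with $0$ in place of $k$.*

*Proof.* (1) A monotone word from $L_0$ to a vertex $v$ above the band begins with $qA$, where $q$ goes from $L_0$ to $L_0$. By Lemma 4.2, we can move $A$ to the front. Since $\mathcal A$ is torsion-free, left multiplication by $A$ is therefore a bijection $P_{L_k}(v)\to P_{L_0}(v)$. So the left $\Omega$-module $P_{L_0}(v)\oplus P_{L_k}(v)$ is induced from the $\Pi$-module $P_{L_k}(v)$. This gives the first formula. The second follows in the same way, using $B$.

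(2) Exact sequences of lattices split over $\Pi$, so (1) gives exactness. It also gives $\Phi Z|_\Omega=Z$. Since $\Phi$ preserves projectives, adjunction gives full faithfulness and the formula for Ext. Every lattice is a third syzygy of a lattice. Hence $\Phi Z$ is a third syzygy over the MCM algebra $\mathcal A$, and is MCM.

(3) Apply the argument for (1) at the other end of a word. It shows that $A\colon N|_{L_0}\to N|_{L_k}$ is bijective for $N=P_v$ with $v$ below the band. This property passes to cokernels. For such $N$, we therefore have
$$\operatorname{Hom}_\Omega(Z,N|_\Omega)=\operatorname{Hom}_\Pi(Z_k,N|_{L_k}).$$
This functor of $Z$ is exact on lattices, which proves both assertions. The case above the band is symmetric. ∎

### 5.3 Finiteness of the global dimension

**Theorem 5.3.** *The algebra $E=\operatorname{End}_{\mathcal A}(\mathcal A\oplus\Phi T)$ is an NCCR of $R$. It is the endomorphism ring of a sum of $|\Delta|-(k-1)n$ modules of rank one and $(k-1)(h-1)$ indecomposable modules of rank two. The algebra $\mathcal A$ itself is an NCCR if and only if $\min(k,h)=1$.*

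*Proof.* If $\min(k,h)=1$, then $T=0$, and we apply Proposition 4.4 and Theorem 4.5. Assume from now on that $k,h\ge2$.

**Step 1: depth and summands.** Put $N=\mathcal A\oplus\Phi T$. Every $P_v$, and every non-trivial translate of $\Phi T$, lies above or below the fixed band. Lemmas 5.1 and 5.2 therefore give $\operatorname{Ext}^1_{\mathcal A}(N,N)=0$. An exact sequence $0\to N'\to P\to N\to0$ with $P$ projective then yields
$$0\to E\to\operatorname{Hom}_{\mathcal A}(P,N)\to\operatorname{Hom}_{\mathcal A}(N',N)\to0.$$
At each maximal ideal, the middle term has depth three and the last has depth at least two. Hence $E$ is MCM. The equivalence between reflexive $\mathcal A$-modules and reflexive $R$-modules [IR, Proposition 2.4] gives $E\cong\operatorname{End}_R(Ne_v)$.

The map $(T_{\alpha\beta})_k\otimes_\Pi P_{L_k}\to\Phi T_{\alpha\beta}$ is bijective above the band. Its kernel and cokernel are therefore torsion over $R$, so $(\Phi T_{\alpha\beta})e_v$ has rank two.

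By Lemma 5.2(2), each $\Phi T_{\alpha\beta}$ is indecomposable and non-projective. These modules are distinct up to translation. Indeed, the restriction of $\Phi T_{\alpha\beta}$ to its own band is $T_{\alpha\beta}$, while on every other band $A$ or $B$ acts bijectively.

Since $\operatorname{Ext}^{>0}_{\mathcal A}(\Phi T,\mathcal A)=0$, the non-projective module $\Phi T$ has infinite projective dimension. So $\mathcal A$ is not an NCCR.

It remains to show that $E$ has finite global dimension. As $E$ is graded and finite over the connected graded ring $R$, it suffices to treat the simple modules supported at the origin. These are gradable for both gradings.

Let $\mathcal D$ consist of all $P_v$ and all translates of the $\Phi T_{\alpha\beta}$. For each $U\in\mathcal D$, we need a *resolution of $U$*. By this we mean a bounded complex $K$ in $\operatorname{add}\mathcal D$ such that $\operatorname{Hom}(V,K)$ is acyclic for $V\in\mathcal D\setminus\{U\}$, and resolves the graded simple top of $\operatorname{End}(U)$ for $V=U$.

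**Step 2: resolutions within a band.** For each indecomposable summand $U$ of $\Omega\oplus T$, Lemma 5.1 gives a bounded complex $C_U$ which has this property within $\operatorname{add}(\Omega\oplus T)$. We regard it as a complex in $\operatorname{add}\mathcal D$ through $\Phi$.

For $U=T_{\alpha\beta}$, both $\Pi$-components of $C_U$ are acyclic and hence contractible. By Lemma 5.2(1), $\operatorname{Hom}(P_v,C_U)$ is acyclic for every $v$. Lemma 5.2(3) gives the same conclusion for the objects attached to other bands. Thus $C_U$ is a resolution of $U$.

Now let $v$ be a vertex of level $0$. Suppose that $v=(i,0)$ belongs to the band immediately above this level. Put $C^+=C_{P_v}$, and let
$$G^+=\bigl(P_v\to P_{(i-1,0)}\oplus P_{(i+1,0)}\to P_v\bigr)$$
be the Koszul complex of $z,c$. The identity of $P_v$ lifts to a chain map $\kappa^+\colon G^+\to C^+$. Its $L_0$-component is a homotopy equivalence, and the $L_k$-component of $C^+$ is contractible. Lemma 5.2 therefore gives:

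- **(a)** $\operatorname{Hom}(V,C^+)$ is acyclic if $V$ is a vertex object of positive level, or an object $\Phi T_{\alpha\beta}$ attached to a band above level $0$;
- **(b)** $\operatorname{Hom}(V,\kappa^+)$ is a quasi-isomorphism for all other $V\in\mathcal D$.

If $v$ does not belong to this band, put $G^+=C^+=0$. Define $\kappa^-\colon G^-\to C^-$ similarly, using the band immediately below level $0$. It satisfies the mirror images of (a) and (b).

**Step 3: comparison with the dimer algebra.** We construct analogous complexes for the undeformed algebra $\Lambda$ on $\widehat Q$. For $v=(i,0)$, the commutative square $ac=ca$ gives a complex
$$C^+_\Lambda=\bigl(P_{(i+1,1)}\to P_{(i,1)}\oplus P_{(i+1,0)}\to P_v\bigr).$$
The two arrows $b$ leaving $(i,1)$ and $(i+1,1)$ give a chain map $\kappa^+_\Lambda\colon G^+\to C^+_\Lambda$.

By Lemma 4.2, a path from $L_0$ to a vertex above the band can be written with $a$ first. Likewise, a path from $L_1$ to a vertex below the band can be written with $b$ first. Hence (a) and (b) hold over $\Lambda$ whenever $V$ is the projective at an outer vertex. Define $C^-_\Lambda$ and $\kappa^-_\Lambda$ using $bc=cb$. As before, we use zero complexes when $v$ is not in the relevant layer.

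Let $K$ be the resolution (2.1) at $v$. There is a chain map $C^+_\Lambda\to K$ which is the identity on $P_v$, $P_{(i,1)}$ and $P_{(i+1,1)}$. On $P_{(i+1,0)}$, it is given by the path $c$ with its first arrow removed. Compatibility with the differentials is the formula $\partial_bW=ca-ac$. There is a similar map $C^-_\Lambda\to K$.

In the cone of $C^+_\Lambda\oplus C^-_\Lambda\to K$, the identity components cancel all terms outside level $0$. We thus have a triangle in the homotopy category
$$K^\circ\to C^+_\Lambda\oplus C^-_\Lambda\to K\to K^\circ[1],$$
where $K^\circ$ is a bounded complex of projectives of level $0$. By (b) and its mirror image, the first map factors up to homotopy through a map
$$\delta=(\delta^+,\delta^-)\colon K^\circ\to G^+\oplus G^-.$$

Let $V$ be the projective at an outer vertex of positive level. Both $\operatorname{Hom}(V,K)$ and $\operatorname{Hom}(V,C^+_\Lambda)$ are acyclic, and $\operatorname{Hom}(V,\kappa^-_\Lambda)$ is a quasi-isomorphism. Consequently,
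$$\operatorname{Hom}(V,\delta^-)\ \text{is a quasi-isomorphism}. \tag{5.1}$$

**Step 4: transfer to $\mathcal A$.** Paths between vertices of level $0$ have $w=0$, so they are not twisted. Hence $K^\circ$, $G^\pm$ and $\delta$ are also defined over $\mathcal A$. Put
$$K'=\operatorname{Cone}\bigl((\kappa^+\oplus\kappa^-)\circ\delta\colon K^\circ\to C^+\oplus C^-\bigr).$$
If $V$ has level $0$, then $\operatorname{Hom}(V,K')$ and $\operatorname{Hom}(V,K)$ are both quasi-isomorphic to $\operatorname{Hom}(V,\operatorname{Cone}\delta)$. This gives the required homology on level $0$.

All paths from level $0$ to a fixed outer vertex are twisted by the same non-zero factor. Thus (5.1) also holds over $\mathcal A$. By Lemma 5.2(3), it extends to every $V$ described in (a). For these $V$, the complex $\operatorname{Hom}(V,C^+)$ is acyclic and $\operatorname{Hom}(V,\kappa^-)$ is a quasi-isomorphism. Hence $\operatorname{Hom}(V,K')$ is acyclic. The argument for objects below level $0$ is symmetric.

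Therefore $K'$ is a resolution of $P_v$, and $E$ has finite global dimension. ∎

The total number of summands is
$$|\Delta|-(k-1)(k+h)+(k-1)(h-1)=|\Delta|-(k^2-1),$$
which proves Theorem 1.4.

**Example 5.4.** The triangle of Example 3.6 has a dimer model with $30$ faces. Condensing one strip leaves $15$ modules of rank one. Theorem 5.3 adds $12$ modules of rank two, coming from $\mathrm{Gr}(2,15)$. The resulting NCCR has $27=30-(2^2-1)$ summands.
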